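\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short proof of the Khuri-Martin-Wu inequality and of its refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a one-page proof of Shargorodsky's theorem that the number of negative
eigenvalues of a two-dimensional Schr\"odinger operator obeys the bound
conjectured by Khuri, Martin and Wu. The proof yields the explicit constants
$1$, $2$ and $3$. The same method proves his stronger estimate in terms of a
mixed $L_1(L\log L)$ norm of the potential.
\end{abstract}

\section{Introduction}

In dimensions $d \ge 3$, the operator $-\Delta - V$, $V \ge 0$, has at most
$C_d \int V^{d/2} dx$ negative eigenvalues. This is the Cwikel-Lieb-Rozenblum
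inequality. It fails in the plane, where a bound has to take account of both
the local singularities of $V$ and its decay at infinity. Such bounds were
found in \cite{BL, GN, LN, LS, MV, Sol}. N.N. Khuri, A. Martin and T.T. Wu
\cite{KMW} conjectured that the number of negative eigenvalues does not exceed
\begin{equation}\label{conj}
1 + c_1 \int_{\mathbb{R}^2} V_*(|x|) \ln_+ \frac{1}{|x|}\, dx
+ c_2 \int_{\mathbb{R}^2} V(x) \ln_+ |x|\, dx + c_3 \int_{\mathbb{R}^2} V(x)\, dx ,
\end{equation}
where $V_*$ is the non-increasing spherical rearrangement of $V$.
E. Shargorodsky proved this in \cite[Theorem 4.3]{Sh}. He also obtained an
equivalent Orlicz norm estimate and two stronger ones
\cite[Theorems 3.1, 6.1 and 7.1]{Sh}, the last of which implies all the others.
We give simpler proofs of all four results.

The proofs in \cite{Sh} rest on the method of M. Solomyak \cite{Sol}, which
combines a Trudinger type embedding, a superadditive Orlicz norm and the
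Besicovitch covering lemma (see also \cite{FL, SZ}). To reach \eqref{conj},
Solomyak's estimate is applied inside the unit disk and, after an inversion,
outside it. The Orlicz norm of the inverted potential is then estimated, a
separate argument lowers the additive constant from $2$ to $1$, and the Orlicz
norm is compared with the first integral in \eqref{conj}.

We use instead the idea of M. Cwikel \cite{Cw} of cutting a function off at a
frequency that depends on the local size of the potential (see also
\cite{HHRV, HKRV, W2}). The closest earlier work is that of S. Liu and
X. Zhang \cite{LZ}. They recently proved Solomyak's $L\log L$ estimate on
classical and quantum tori without coverings or embedding theorems, by
splitting an operator into a finite rank part, a bounded part and a
Hilbert-Schmidt part. The same three parts appear in Lemma \ref{count} below,
and no novelty is claimed for this scheme. The result of \cite{LZ} can replace
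the local estimate in the proof of \eqref{conj}, but it leaves the other steps
listed above in place. Nor does it cover the potentials of
\cite[Theorem 7.1]{Sh}, which need not be locally in $L\log L$.

The present paper makes two further simplifications. In Section \ref{KMWsect}
we place the cut-off in the spherical harmonic expansion on the Riemann sphere.
All the terms of \eqref{conj}, including the $1$, then come out of a single
computation with no partition of the plane and no Orlicz spaces. In Section
\ref{LNSsect} we cut off the angular frequency only. This reduces the mixed
norm estimate to inequalities for functions on an interval. The two sections
are independent of each other. The remaining estimates are deduced in a few
lines in Sections \ref{Solsect} and \ref{GNsect}. No result of \cite{Sh},
\cite{Sol} or \cite{LZ} is used.

\section{Notation and an auxiliary result}

Throughout, $V : \mathbb{R}^2 \to [0, \infty)$ is a locally integrable Borel
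function, $\ln_+ s := \max\{0, \ln s\}$, and $\lceil a \rceil$ is the least
integer that is at least $a$. Put
$$
D[u] := \int_{\mathbb{R}^2} |\nabla u|^2 dx , \qquad
\|u\|_V^2 := \int_{\mathbb{R}^2} V |u|^2 dx , \qquad
\mathcal{E}_V[u] := D[u] - \|u\|_V^2 .
$$
The domain of $\mathcal{E}_V$ is
$W^1_2(\mathbb{R}^2) \cap L_2(\mathbb{R}^2, V dx)$. We write
$N_-(\mathcal{E}_V)$ for the supremum of the dimensions of its subspaces on
which $\mathcal{E}_V$ is negative definite. This is the quantity estimated in
\cite{Sh}. It is the number of negative eigenvalues of $-\Delta - V$ when the
form defines a self-adjoint operator with discrete negative spectrum.

\begin{lemma}\label{count}
Let $\mathcal{F}$ be a subspace of codimension at most $M$ in the domain of
$\mathcal{E}_V$, and let $T$ be a linear map from $\mathcal{F}$ to Borel
functions. Suppose there are a Borel function $b \ge 0$ and a number
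$\delta \in (0, 1)$ such that
$$
|Tu(x)|^2 \le b(x) D[u] , \qquad \|u - Tu\|_V^2 \le \delta^2 D[u]
$$
for all $u \in \mathcal{F}$ and all $x$. Then
$$
N_-(\mathcal{E}_V) \le M + \frac{1}{(1 - \delta)^2} \int_{\mathbb{R}^2} V b\, dx .
$$
\end{lemma}
\begin{proof}
Let $\mathcal{E}_V$ be negative definite on a finite-dimensional space
$\mathcal{L}$. Choose a basis $w_1, \dots, w_n$ of
$\mathcal{L} \cap \mathcal{F}$ that is orthonormal with respect to $D$. Then
$\dim \mathcal{L} \le M + n$. Since $\|w_i\|_V > 1$, we have
$\|Tw_i\|_V > 1 - \delta$. For each $x$, the functional $u \mapsto Tu(x)$ on
$\mathcal{L} \cap \mathcal{F}$ has squared norm
$\sum_i |Tw_i(x)|^2 \le b(x)$. Multiplying by $V$ and integrating gives
$n (1 - \delta)^2 \le \int V b\, dx$.
\end{proof}

Counting by means of a $D$-orthonormal basis is familiar from R. Frank's proof
\cite{Fr} of the Cwikel-Lieb-Rozenblum inequality, which builds on the work of
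M. Rumin \cite{Ru}.

The following notation is not needed until Section \ref{Solsect}. Let
$$
\mathcal{A}(s) := e^s - 1 - s , \qquad \mathcal{B}(s) := (1 + s)\ln(1 + s) - s ,
\qquad s \ge 0 .
$$
These functions satisfy Young's inequality
$st \le \mathcal{B}(s) + \mathcal{A}(t)$. For $f \ge 0$ on a measure space
$\Omega$, the Luxemburg norm is
$$
\|f\|_{(\mathcal{B}, \Omega)} := \inf\left\{\kappa > 0 : \
\int_\Omega \mathcal{B}(f/\kappa) \le 1\right\} .
$$
The infimum is attained if it is positive and finite. The estimates in
\cite{Sh} are stated with the Orlicz norm, for which one has
\begin{equation}\label{norms}
\|f\|_{\mathcal{B}, \Omega} := \sup\left\{\int_\Omega f g : \ g \ge 0, \
\int_\Omega \mathcal{A}(g) \le 1\right\} \ge \|f\|_{(\mathcal{B}, \Omega)}
\end{equation}
(see \cite[\S 9]{KR}). It is therefore enough to prove them with the Luxemburg
norm.

\section{The Khuri-Martin-Wu inequality}\label{KMWsect}

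We identify $\mathbb{R}^2 \cup \{\infty\}$ with the unit sphere by
stereographic projection. The normalised surface measure becomes
$$
d\sigma = \frac{dx}{\pi (1 + |x|^2)^2} ,
$$
and $\|\cdot\|$ will denote the norm of $L_2(\sigma)$. Expand
$u \in W^1_2(\mathbb{R}^2)$ as an orthogonal sum $u = \sum_{l \ge 0} u_l$,
where $u_l$ is a spherical harmonic of degree $l$. The harmonics of degree $l$
form a space of dimension $2l + 1$, and
\begin{equation}\label{harm}
|u_l(x)|^2 \le (2l + 1) \|u_l\|^2 , \qquad
D[u] = 4\pi \sum_{l \ge 0} l(l + 1) \|u_l\|^2 .
\end{equation}
The inequality is a consequence of the addition theorem (see
\cite[Ch. IV, \S 2]{SW}). The equality holds because the Dirichlet integral is
conformally invariant and $l(l + 1)$ are the eigenvalues of the spherical
Laplacian. It extends from $C_0^\infty(\mathbb{R}^2)$ to
$W^1_2(\mathbb{R}^2)$ by density.

Recall that $V_*$ is the non-increasing right-continuous function on
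$(0, \infty)$ for which $V_*(|\cdot|)$ and $V$ are equimeasurable.

\begin{theorem}\label{KMWth}
For every $V \ge 0$,
$$
N_-(\mathcal{E}_V) \le 1 + \int_{\mathbb{R}^2} V_*(|x|) \ln_+ \frac{1}{|x|}\, dx
+ 2 \int_{\mathbb{R}^2} V(x) \ln_+ |x|\, dx + 3 \int_{\mathbb{R}^2} V(x)\, dx .
$$
\end{theorem}
\begin{proof}
We may assume that $\mu := \int V dx$ is positive and finite. Let
$L := \lceil \sqrt{\mu/2}\, \rceil$, and let $\mathcal{F}$ be defined by the
conditions $u_0 = \dots = u_{L - 1} = 0$. Its codimension is at most $L^2$.
Let $j(x)$ be the least integer $j \ge 0$ such that
$$
(1 + |x|^2)^2\, V(x) \le \tfrac34\, (2^j L)^2 ,
$$
and set
$$
Tu(x) := \sum_{L \le l < 2^{j(x)} L} u_l(x) , \qquad u \in \mathcal{F} .
$$
Each dyadic block $K \le l < 2K$ contributes at most $1$ to the sum
$\sum 1/l$. So \eqref{harm} and the Cauchy-Schwarz inequality give
$$
|Tu(x)|^2 \le \frac{D[u]}{4\pi} \sum_{L \le l < 2^{j(x)} L} \frac{2l + 1}{l(l + 1)}
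\le \frac{j(x)}{2\pi}\, D[u] .
$$
On the set where $j(x) = j$, we have $u - Tu = \sum_{l \ge 2^j L} u_l$ and
$V dx \le \frac{3\pi}{4} (2^j L)^2 d\sigma$. Using orthogonality and then
summing a geometric series in $j$, we get
$$
\|u - Tu\|_V^2 \le \frac{3\pi}{4} \sum_{j \ge 0} (2^j L)^2 \sum_{l \ge 2^j L} \|u_l\|^2
\le \pi \sum_{l} l^2 \|u_l\|^2 \le \frac14\, D[u] .
$$
Lemma \ref{count} with $\delta = 1/2$ now yields
\begin{equation}\label{basic}
N_-(\mathcal{E}_V) \le L^2 + \frac{2}{\pi} \int_{\mathbb{R}^2} V(x) j(x)\, dx .
\end{equation}

It remains to bound the right-hand side. Since $L$ is a positive integer,
$L^2 \le 1 + 3(L - 1)^2 \le 1 + \frac32 \mu$. Since $4/(3L^2) \le \pi/\mu$ and
$(1 + |x|^2)^2 \le 4 \max\{1, |x|^4\}$, the definition of $j(x)$ gives
$$
j(x) \le 2 + \frac{1}{\ln 4} \left(\ln_+ \frac{\pi V(x)}{\mu} + 4 \ln_+ |x|\right) .
$$
Finally, $\pi r^2 V_*(r) \le \mu$ because $V_*$ is non-increasing, and hence
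$$
\int V \ln_+ \frac{\pi V}{\mu}\, dx
= \int V_*(|x|) \ln_+ \frac{\pi V_*(|x|)}{\mu}\, dx
\le 2 \int V_*(|x|) \ln_+ \frac{1}{|x|}\, dx .
$$
Substituting these estimates into \eqref{basic}, we obtain
$$
N_-(\mathcal{E}_V) \le 1 + \left(\frac32 + \frac{4}{\pi}\right) \mu
+ \frac{2}{\pi \ln 2} \left(\int V_*(|x|) \ln_+ \frac{1}{|x|}\, dx
+ 2 \int V \ln_+ |x|\, dx\right) .
$$
The theorem follows, as $\frac32 + \frac4\pi < 3$ and $\pi \ln 2 > 2$.
\end{proof}

Since $2 \ln_+ |x| + 3 \le 7 \ln(2 + |x|)$, this also proves the inequality in
the form given in \cite[Theorem 4.3]{Sh}, with the constant $7$.

\begin{remark}
{\rm Stereographic projection was used for counting bound states by
V. Glaser, H. Grosse and A. Martin \cite{GGM}. The passage from $V \ln_+ V$ to
the rearrangement by means of $\pi r^2 V_*(r) \le \mu$ is taken from
\cite[Section 4]{Sh}, where the idea is attributed to S. Molchanov and
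B. Vainberg.}
\end{remark}

\section{An estimate of Solomyak type}\label{Solsect}

The Orlicz norm version \cite[Theorem 3.1]{Sh} is an immediate consequence.

\begin{corollary}\label{Solcor}
With $C_1 := 1 + 2\pi e^3$, one has for every $V \ge 0$
$$
N_-(\mathcal{E}_V) \le 1 + C_1 \|V\|_{(\mathcal{B}, \mathbb{R}^2)}
+ 7 \int_{\mathbb{R}^2} V(x) \ln(1 + |x|)\, dx .
$$
\end{corollary}
\begin{proof}
We may assume that $\kappa := \|V\|_{(\mathcal{B}, \mathbb{R}^2)}$ is positive
and finite. For $|x| \ge 1$ we have $2\ln|x| + 3 \le 7\ln(1 + |x|)$. By Young's
inequality, the contribution of the unit disk to the integrals in Theorem
\ref{KMWth} is at most
$$
\int_{|x| < 1} V_*(|x|) \left(3 + \ln\frac{1}{|x|}\right) dx
\le \kappa \int_{|x| < 1} \left(\mathcal{B}\Big(\frac{V_*(|x|)}{\kappa}\Big)
+ \frac{e^3}{|x|}\right) dx \le C_1 \kappa . \qedhere
$$
\end{proof}

\section{An estimate of Laptev-Netrusov-Solomyak type}\label{LNSsect}

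We pass to the coordinates $x = (e^t \cos\vartheta, e^t \sin\vartheta)$,
$t \in \mathbb{R}$, $\vartheta \in \mathbb{S} := (-\pi, \pi]$, and put
$$
W(t, \vartheta) := e^{2t} V(x) , \qquad
G(t) := \int_{\mathbb{S}} W(t, \vartheta)\, d\vartheta , \qquad
m(t) := \|W(t, \cdot)\|_{(\mathcal{B}, \mathbb{S})} .
$$
Thus $V dx = W dt\, d\vartheta$. Let $I_0 := [-1, 1]$, and let
$I_n := [2^{n - 1}, 2^n]$, $I_{-n} := -I_n$ for $n \ge 1$. Define
$$
A_0 := \int_{I_0} G\, dt , \qquad A_n := \int_{I_n} |t|\, G\, dt \quad (n \ne 0) ,
\qquad \mathcal{D}_n := \int_n^{n + 1} m\, dt .
$$
In terms of $V$,
$$
A_n = \int_{\ln|x| \in I_n} V(x)\, |\ln|x||\, dx \quad (n \ne 0) , \qquad
\mathcal{D}_n = \int_{e^n}^{e^{n + 1}} \|V(r, \cdot)\|_{(\mathcal{B}, \mathbb{S})}\, r\, dr .
$$

\begin{theorem}\label{LNSth}
There are absolute constants $C_2, c > 0$ such that, for every $V \ge 0$,
\begin{equation}\label{LNSest}
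N_-(\mathcal{E}_V) \le 1 + 2 \sum_{A_n > 1/4} \sqrt{A_n}
+ C_2 \sum_{\mathcal{D}_n > c} \mathcal{D}_n .
\end{equation}
\end{theorem}

This is \cite[Theorem 7.1]{Sh}, with the factor $2$ in place of $4$. It refines
the estimates of \cite{LN, LS}.

We may assume that the right-hand side of \eqref{LNSest} is finite, so that $G$
and $m$ are locally integrable. Changing $V$ on a null set, we may also assume
that $m(t) < \infty$ for all $t$ and that $W(t, \cdot) \equiv 0$ whenever
$m(t) = 0$.

Expand $u \in W^1_2(\mathbb{R}^2)$ as
$u = \sum_{k \in \mathbb{Z}} f_k(t) e^{ik\vartheta}$. The coefficients $f_k$
are locally absolutely continuous. For an interval $J \subseteq \mathbb{R}$, put
$$
D_J[u] := 2\pi \sum_{k \in \mathbb{Z}} \int_J \left(|f_k'|^2 + k^2 |f_k|^2\right) dt ,
\qquad m_J := \int_J m\, dt .
$$
Then $D_{\mathbb{R}}[u] = D[u]$. As in \cite{BL, Sh, Sol}, we treat the radial
part $f_0$ separately. The first lemma is an estimate of Birman-Solomyak type
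(cf. \cite{BS} and \cite[Section 5]{Sh}).

\begin{lemma}\label{radial}
There is a set $Z \subset \mathbb{R}$ of at most
$1 + 2\sum_{A_n > 1/4} \sqrt{A_n}$ points such that
$$
\int_{\mathbb{R}} G |f|^2 dt \le 5 \int_{\mathbb{R}} |f'|^2 dt
$$
for every locally absolutely continuous $f$ that vanishes on $Z$.
\end{lemma}
\begin{proof}
Suppose $A_n > 1/4$. Let $\gamma := \int_{I_n} G\, dt$ and
$N := \lceil \sqrt{A_n}\, \rceil \le 2\sqrt{A_n}$. Note that
$|I_n| \gamma \le 2A_n$. Divide $I_n$ into $N$ intervals $J$ such that
$$
\frac{|J|}{|I_n|} + \frac{1}{\gamma} \int_J G\, dt = \frac{2}{N} .
$$
The product of the two terms on the left is at most $N^{-2}$, so
$|J| \int_J G\, dt \le 2$. Include one point of each $J$ in $Z$. Then
$|f|^2 \le |J| \int_J |f'|^2 dt$ on $J$, and therefore
$\int_{I_n} G |f|^2 dt \le 2 \int_{I_n} |f'|^2 dt$.

Include also the point $0$ in $Z$. Let $g$ equal $G$ on the intervals $I_n$
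with $A_n \le 1/4$ and zero elsewhere. If $t > 0$ lies in $I_n$, then
$$
t \int_t^\infty g\, ds \le t \int_t^{2^n} g\, ds + 2^n \sum_{i > n} \int_{I_i} g\, ds
\le \frac14 + 2^n \sum_{i > n} \frac{2^{1 - i}}{4} = \frac34 .
$$
We use $|f(s)|^2 \le 2\int_0^s |f f'|\, dt$, Fubini's theorem, and Hardy's
inequality $\int_0^\infty |f|^2 t^{-2} dt \le 4 \int_0^\infty |f'|^2 dt$ to get
$$
\int_0^\infty g |f|^2 ds \le \frac32 \int_0^\infty \frac{|f|}{t}\, |f'|\, dt
\le 3 \int_0^\infty |f'|^2 dt .
$$
The same holds on $(-\infty, 0)$. Adding the estimates proves the lemma.
\end{proof}

The second lemma repeats the argument of Section \ref{KMWsect} on each circle
$t = \mathrm{const}$.

\begin{lemma}\label{strip}
Let $J$ be an interval with $0 < |J| \le 1$ and with midpoint $t_J$. Consider
the functions $u \in W^1_2(\mathbb{R}^2)$ such that
\begin{equation}\label{cond}
f_k(t_J) = 0 \quad \mbox{for} \quad 0 < |k| < 1/|J| .
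\end{equation}
There are a linear map $T_J$ from these functions to functions on
$J \times \mathbb{S}$, and a function $b_J \ge 0$ on $J \times \mathbb{S}$,
such that
\begin{gather}
|T_J u|^2 \le b_J D_J[u] , \qquad
\int_{J \times \mathbb{S}} W b_J\, dt\, d\vartheta \le C_3\, m_J , \label{low} \\
\int_{J \times \mathbb{S}} W |u - f_0 - T_J u|^2 dt\, d\vartheta
\le 4 |J|\, m_J D_J[u] , \label{high}
\end{gather}
where $C_3$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $\Lambda := 1/|J|$ and $t \in J$. If $0 < |k| < \Lambda$, then
\eqref{cond} gives $\Lambda |f_k(t)|^2 \le \int_J |f_k'|^2$. If
$|k| \ge \Lambda$, then
$$
|k|\, |f_k(t)|^2 \le |k| \Lambda \int_J |f_k|^2 + 2|k| \int_J |f_k f_k'|
\le 2\int_J \left(|f_k'|^2 + k^2 |f_k|^2\right) .
$$
Consequently,
\begin{equation}\label{trace}
\sum_{k \ne 0} \max\{|k|, \Lambda\}\, |f_k(t)|^2 \le \frac{1}{\pi}\, D_J[u] ,
\qquad t \in J .
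\end{equation}
Let $j = j(t, \vartheta)$ be the least integer $j \ge 0$ such that
$W(t, \vartheta) \le 2^j m(t)$, and set
$$
T_J u(t, \vartheta) := \sum_{0 < |k| < 2^j \Lambda} f_k(t) e^{ik\vartheta} ,
\qquad b_J := 1 + j .
$$
By \eqref{trace} and the Cauchy-Schwarz inequality,
$$
|T_J u|^2 \le \frac{2 D_J[u]}{\pi} \int_0^{2^j \Lambda} \frac{ds}{\max\{s, \Lambda\}}
= \frac{2(1 + j \ln 2)}{\pi}\, D_J[u] \le b_J D_J[u] .
$$
Suppose $m(t) > 0$ and write $s = W/m(t)$. Since $\mathcal{B}(s) \sim s \ln s$
as $s \to \infty$, there is an absolute constant $C_4$ such that
$$
s\, b_J \le s \left(2 + \frac{\ln_+ s}{\ln 2}\right) \le C_4 (1 + \mathcal{B}(s)) .
$$
By the definition of $m(t)$, this gives
$\int_{\mathbb{S}} W b_J\, d\vartheta \le (2\pi + 1) C_4\, m(t)$, which is also
true when $m(t) = 0$. This proves \eqref{low}.

Now split $\mathbb{S}$ according to the value of $j(t, \vartheta)$, and use
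Parseval's identity and \eqref{trace}. For almost every $t \in J$,
\begin{align*}
\int_{\mathbb{S}} W |u - f_0 - T_J u|^2 d\vartheta
&\le 2\pi\, m(t) \sum_{j \ge 0} 2^j \sum_{|k| \ge 2^j \Lambda} |f_k(t)|^2 \\
&\le \frac{4\pi\, m(t)}{\Lambda} \sum_{k \ne 0} |k|\, |f_k(t)|^2
\le 4 |J|\, m(t) D_J[u] .
\end{align*}
Integration over $J$ gives \eqref{high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LNSth}]
Fix $\varepsilon > 0$ by $(8 + 2C_3)\varepsilon = 1/400$, and let
$c := \varepsilon/2$. Starting from $0$ and moving in both directions, lay off
consecutive half-open intervals $J$, each as long as possible subject to
$$
|J| \le 1 , \qquad |J|\, m_J \le \varepsilon .
$$
Call $J$ \emph{short} if $|J| < 1$. In that case
$m_J = \varepsilon/|J| > \varepsilon$. As $m$ is locally integrable, the
intervals do not accumulate, and so they partition $\mathbb{R}$.

A short $J$ is covered by two intervals of the form $[n, n + 1]$. One of them
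satisfies $\mathcal{D}_n \ge \int_{J \cap [n, n + 1]} m\, dt \ge m_J/2 > c$.
Hence
\begin{equation}\label{Sigma}
\Sigma := \sum_{J \text{ short}} m_J \le 2 \sum_{\mathcal{D}_n > c} \mathcal{D}_n .
\end{equation}

Let $\mathcal{F}$ consist of those $u$ in the domain of $\mathcal{E}_V$ for
which $f_0$ vanishes on the set $Z$ of Lemma \ref{radial} and \eqref{cond}
holds for every $J$. Condition \eqref{cond} is void if $|J| = 1$. For a short
$J$ it amounts to at most $2/|J| = 2m_J/\varepsilon$ linear equations. So
$\mathcal{F}$ has codimension at most
$\operatorname{card} Z + 2\Sigma/\varepsilon$.

Put $Tu := T_J u$ and $b := b_J$ on $J \times \mathbb{S}$ if $J$ is short, and
$Tu := 0$, $b := 0$ elsewhere. By \eqref{low}, $|Tu|^2 \le b D[u]$ and
$\int V b\, dx \le C_3 \Sigma$. For every $J$,
$$
\int_{J \times \mathbb{S}} W |u - f_0 - Tu|^2 dt\, d\vartheta
\le (8 + 2C_3)\, \varepsilon D_J[u] = \frac{D_J[u]}{400} .
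$$
For a short $J$ this follows from \eqref{high}. If $|J| = 1$, then
$m_J \le \varepsilon$, and we use \eqref{low} and \eqref{high} together with
$|u - f_0|^2 \le 2|u - f_0 - T_J u|^2 + 2|T_J u|^2$.

Summing over $J$ gives $\|u - f_0 - Tu\|_V \le 0.05\, D[u]^{1/2}$. Lemma
\ref{radial} gives $\|f_0\|_V^2 \le \frac{5}{2\pi} D[u] \le 0.9^2 D[u]$.
Therefore Lemma \ref{count} applies with $\delta = 0.95$, and
$$
N_-(\mathcal{E}_V) \le \operatorname{card} Z
+ \left(\frac{2}{\varepsilon} + 400\, C_3\right) \Sigma .
$$
In view of \eqref{Sigma}, this is \eqref{LNSest}.
\end{proof}

\begin{remark}
{\rm Partitions of the line on which the product of length and mass is constant
are a standard device in one-dimensional spectral theory. See, for example,
T. Weidl's proof \cite{W1} of the Lieb-Thirring inequality with exponent
$1/2$.}
\end{remark}

\section{An estimate of Grigor'yan-Nadirashvili type}\label{GNsect}

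Let $\Omega_n := \{x : \ e^n < |x| < e^{n + 1}\}$ and
$$
\mathcal{B}_n := \sup\left\{\int_{\Omega_n} V g\, dx : \ g \ge 0 , \
\int_{\Omega_n} \mathcal{A}(g)\, dx \le |\Omega_n|\right\} .
$$
The next result contains \cite[Theorem 6.1]{Sh}, which sharpens the main
estimate of \cite{GN}. The deduction follows \cite[Section 8]{Sh}.

\begin{corollary}\label{GNcor}
For every $V \ge 0$,
$$
N_-(\mathcal{E}_V) \le 1 + 2 \sum_{A_n > 1/4} \sqrt{A_n}
+ 5 C_2 \sum_{\mathcal{B}_n > c/5} \mathcal{B}_n .
$$
\end{corollary}
\begin{proof}
It suffices to show that $\mathcal{D}_n \le 5\mathcal{B}_n$. Replacing $V(x)$
by $e^{2n} V(e^n x)$ reduces this to the case $n = 0$. Since $|\Omega_0| > 1$,
\eqref{norms} gives $\mathcal{B}_0 \ge \|V\|_{(\mathcal{B}, \Omega_0)}$. By
homogeneity we may assume that the latter norm equals $1$. Convexity of
$\mathcal{B}$ implies
$\|f\|_{(\mathcal{B}, \mathbb{S})} \le 1 + \int_{\mathbb{S}} \mathcal{B}(f)\, d\vartheta$,
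and so
$$
\mathcal{D}_0 \le \int_1^e r\, dr + \int_{\Omega_0} \mathcal{B}(V)\, dx
\le \frac{e^2 + 1}{2} < 5 \le 5\mathcal{B}_0 . \qedhere
$$
\end{proof}

\section{Concluding remarks}

The constants in Theorem \ref{KMWth} have not been optimised. They do not reach
the values proposed by K. Chadan, N.N. Khuri, A. Martin and T.T. Wu
\cite{CKMW}, and their sharper conjecture is not addressed here. We have also
left aside the necessary conditions and the examples of
\cite[Sections 8 and 9]{Sh}, as well as A. Laptev's variant of \eqref{LNSest},
mentioned in a remark there, in which the radial and angular variables change
places.

\end{document}
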